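\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,xspace}

\newdefinition{definition}{Definition}[section]
\newdefinition{example}{\normalfont\it Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{\textit{Proof}}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\nca}{\ensuremath{\nu\text{-}\mathcal{CA}}\xspace}
\newcommand{\lo}{{}^{\omega}}
\newcommand{\J}{\mathrel{\mathcal{J}}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Loc}{\mathrm{Loc}}

\begin{document}
\begin{frontmatter}
\title{Non--Uniform Cellular Automata:\\ the exact range of decidability for surjectivity and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

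\begin{abstract}
Surjectivity and injectivity are known to be decidable for one-dimensional non-uniform cellular automata whose rules are arranged periodically outside a finite window. We determine exactly for which arrangements each of them is decidable. For every bi-infinite sequence of rule names, both problems are Turing equivalent to explicit problems about the occurrences of regular languages in the sequence. We also characterize the sequences along which injectivity implies surjectivity, and we show that the sets of surjective rule distributions are exactly the sofic shifts. In the periodic setting, injectivity is NL-complete, while surjectivity is PSPACE-complete already for one perturbed cell.
\end{abstract}
\begin{keyword}
non--uniform cellular automata \sep decidability \sep surjunctivity \sep two-way automata \sep symbolic dynamics
\end{keyword}
\end{frontmatter}

\section{Introduction}
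A non-uniform cellular automaton (\nca) is a cellular automaton (CA) in which the local rule may change from one cell to the next. For one-dimensional CA, surjectivity and injectivity can be tested in polynomial time~\cite{sutner}. Dennunzio, Formenti and Provillard~\cite{dfp12} proved that both remain decidable for p\nca, in which the rules are eventually periodic in each direction. Their work raises three questions.

\paragraph{Range} Fix the arrangement of the rules, that is, a bi-infinite word $\tau$ of rule names, and take the rules themselves as input. For which $\tau$ are the two properties decidable? Over a finite set of rules, the surjective distributions form a sofic shift and the injective ones a $\zeta$-rational language~\cite{dfp13}. It is therefore sufficient that $\tau$ have a decidable monadic second-order theory. Other positive results restrict the rules to linear or group rules~\cite{phung22}. In the opposite direction, Salo~\cite{salo} realized every shift of finite type as a set of surjective distributions. We know of no earlier necessary and sufficient condition.

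\paragraph{Structure} An injective finite perturbation of a one-dimensional CA is surjective~\cite{dfp12}; see~\cite{phung25} for other groups. Paturi and Kari~\cite{pk} extended this to all arrangements asymptotic to a recurrent one. For which $\tau$ exactly does the implication hold?

\paragraph{Cost} The surjectivity test of~\cite{dfp12} compares the language of a nondeterministic automaton with a fixed language. Is there a polynomial test, as there is for CA?

\medskip
This paper answers the three questions. The main result is Theorem~\ref{th:main}, which makes no assumption on $\tau$. Surjectivity along $\tau$ is decidable iff one can decide whether a regular language contains a factor of $\tau$. Injectivity along $\tau$ is decidable iff one can decide two things: whether a regular language recurs on a given side of $\tau$, and whether it contains a factor of $\tau$ that avoids a second language recurring on both sides. Either of surjectivity and injectivity can be decidable while the other is not. In particular, neither requires a decidable monadic theory.

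Two of the steps are of separate interest. Every sofic shift is a set of surjective distributions (Theorem~\ref{th:sofic}), which is the converse of the result of~\cite{dfp13}. Injectivity implies surjectivity along $\tau$ iff the regular languages recurring on one side of $\tau$ all recur on the other side (Theorem~\ref{th:surjunctive}). The last part returns to p\nca and gives the exact complexity of both problems (Theorem~\ref{th:cost}).

Several tools are borrowed. De Bruijn graphs for \nca come from~\cite{dfp12,dfp13}. Adding bits along a path chosen by the local rule is the device of Kari's undecidability proofs~\cite{kari}. Our count of half-infinite pre-images is in the spirit of the Welch indices~\cite{hedlund} and of Paturi's proof that bijective \nca are balanced~\cite{paturi}. Describing an infinite word by the regular languages that recur in it goes back to Semenov~\cite{semenov}; see~\cite{klm} for bi-infinite words.

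\section{Background}

\paragraph{\textbf{Words and languages}}
Let $T$ be a finite alphabet. A \emph{language} is a regular subset of $T^+$, given by a finite automaton. For nonempty words $u,v$, we write $\lo u\,m\,v^\omega$ for the bi-infinite word $\cdots uu\,m\,vv\cdots$, considered up to a shift.

Let $\theta\in T^\z$. An \emph{occurrence} of a language $K$ is an interval $[i,j]$ with $\theta_{[i,j]}\in K$. It is \emph{minimal} if it contains no other occurrence. Distinct minimal occurrences are never nested, so their left ends and their right ends are ordered in the same way. The language $K$ is \emph{right-recurrent} if it occurs inside $[n,\infty)$ for every $n$. \emph{Left-recurrent} languages are defined symmetrically, and \emph{bi-recurrent} means both. The ideal $\widehat K=T^*KT^*$ occurs inside the same intervals as $K$. A \emph{sofic shift} is the set of all $\theta$ in which some fixed language does not occur.

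\paragraph{\textbf{\nca and De Bruijn paths}}
An \emph{assignment} consists of a finite alphabet $A$ with $|A|\ge2$, a radius $r\ge1$, and a rule $h_t:A^{2r+1}\to A$ for each $t\in T$. Every $\theta\in T^\z$ then defines the \nca
\[
H_\theta:A^\z\to A^\z,\qquad H_\theta(x)_i=h_{\theta_i}(x_{[i-r,i+r]})\enspace.
\]
Every \nca of bounded radius has this form. The p\nca are obtained from the words $\theta=\lo u\,m\,v^\omega$. Those with $u=v\in T$, which are the finite perturbations of CA, are called d\nca.

\begin{theorem}[\cite{dfp12}]\label{th:old}
Given an assignment and words $u,m,v$, one can decide whether $H_{\lo umv^\omega}$ is surjective and whether it is injective.
\end{theorem}

The De Bruijn graph has the $q=|A|^{2r}$ words of length $2r$ as vertices. Each word of length $2r+1$ is an edge from its prefix to its suffix. For $n\ge 2r$, there are exactly $|A|^{n-2r}$ paths of length $n$ from any vertex to any other, or to itself.

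Let $w$ and $y$ be finite or infinite words of the same length over $T$ and $A$. A \emph{$(w,y)$-path} is a path whose $i$-th edge is mapped to $y_i$ by $h_{w_i}$, for all $i$. We say that it lies \emph{over} $w$ and has \emph{output} $y$. The pre-images of $y$ under $H_\theta$ correspond bijectively to the $(\theta,y)$-paths.

A finite word $w$ is \emph{onto} if there is a $(w,y)$-path for every $y$. By compactness, $H_\theta$ is surjective iff all factors of $\theta$ are onto. The word $w$ \emph{has a diamond} if two different paths over $w$ have the same output and the same end points. If a factor of $\theta$ has a diamond, then $H_\theta$ is not injective.

\paragraph{\textbf{Finite monoids}}
In a finite monoid $M$, write $s\le t$ if $s\in MtM$, and $s\J t$ if $s\le t\le s$. We use the following standard facts (see~\cite{pp}).
\begin{enumerate}
\item[M1)] Let $s\J t$. If $s\in tM$ then $sM=tM$. If $s\in Mt$ then $Ms=Mt$.
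\item[M2)] If $s\J e$ for an idempotent $e$, then $sM=gM$ for some idempotent $g$.
\item[M3)] If $e\J e'$ are idempotents, then $e=st$ and $e'=ts$ for some $s,t\in M$.
\item[M4)] (Ramsey) Given a morphism $\varphi:T^*\to M$, every right-infinite word can be cut into nonempty blocks $PV_1V_2\cdots$ so that all $\varphi(V_k)$ are the same idempotent $e$ and $\varphi(P)e=\varphi(P)$. The prefix $P$ can be taken arbitrarily long.
\end{enumerate}

\section{Templates and Decision Problems}
Following~\cite{pk}, a fixed word $\tau\in T^\z$ is called a \emph{template}. It need not be computable.

\begin{definition}[Problems on \nca]
The problems $\Surj(\tau)$, $\Inj(\tau)$ and $\Bij(\tau)$ ask, given an assignment, whether $H_\tau$ is surjective, injective and bijective, respectively.
\end{definition}

\begin{definition}[Problems on languages]\mbox{}
\begin{description}
\item[$\Occ(\tau)$:] given $K$, does $K$ occur in $\tau$?
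\item[$\Rec(\tau)$:] given $K$ and a side, is $K$ recurrent on that side of $\tau$?
\item[$\Loc(\tau)$:] given $K$ and $L$, is it true both that $L$ is bi-recurrent and that $K\setminus\widehat L$ occurs in $\tau$?
\end{description}
\end{definition}

\begin{definition}[Nested and split templates]
A template is \emph{nested} if every left-recurrent language is right-recurrent, or if every right-recurrent language is left-recurrent. Otherwise it is \emph{split}.
\end{definition}

A template is \emph{recurrent} if each of its factors occurs at least twice.

\begin{proposition}\label{prop:recurrent}
In a recurrent template there is a side on which every language that occurs is recurrent. Hence recurrent templates are nested, and in a split template some word occurs exactly once.
\end{proposition}
\begin{proof}
If a factor had finitely many occurrences, a factor covering all of them would occur only once. So each word $\tau_{[-n,n]}$ is recurrent on some side. The same side serves for infinitely many $n$, and hence for all factors.\qed
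\end{proof}

Being nested is not affected by finite changes. So templates asymptotic to recurrent ones are nested, as are those of d\nca.

\begin{example}
The template $\lo a\,ba\,ba^2\,ba^3\cdots$ is nested, since a left-recurrent language must contain a power of $a$. It is not asymptotic to a recurrent template, because each $ba^nb$ with $n\ge1$ occurs only once.
\end{example}

\begin{example}
The template $\cdots ba^6\,ba^4\,ba^2\,ba\,ba^3\,ba^5\cdots$ is split, as shown by the languages $b(aa)^+b$ and $ba(aa)^*b$. The individual words that recur on its two sides are the same, so languages cannot be replaced by words in the definition.
\end{example}

We now attach a finite monoid to an assignment. Let $N(w,y)$ be the $q\times q$ matrix that counts the $(w,y)$-paths between each pair of vertices, with counts truncated at $2$. The \emph{value} of $w\in T^*$ is the set
\[
\varphi(w)=\{N(w,y):y\in A^{|w|}\}\enspace.
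\]
With the elementwise product of sets, $\varphi$ is a computable morphism onto a finite monoid $M$. The value of $w$ determines whether $w$ is onto and whether it has a diamond. Only the empty word has value $1$, since there are paths of every positive length between distinct vertices. For $s\neq1$, let
\[
I_s=\{w\in T^+:\varphi(w)\le s\}\enspace.
\]
Let $\sim$ be the least equivalence that relates two infinite words whenever they can be cut into nonempty blocks with the same sequence of values.

\begin{lemma}\label{lem:sim}
If $\theta\sim\theta'$, then $H_\theta$ is injective (resp., surjective) iff $H_{\theta'}$ is. Moreover, $I_s$ occurs (resp., is left-recurrent, is right-recurrent) in $\theta$ iff it does so in $\theta'$.
\end{lemma}
\begin{proof}
Let the blocks be $w_k$ and $w'_k$. Given an output $y$ with blocks $y_k$, choose $y'_k$ with $N(w'_k,y'_k)=N(w_k,y_k)$. A pre-image consists of a vertex at each cut and a path over each block. So $y$ and $y'$ have the same number of pre-images, truncated at $2$. For the second claim, note that a word containing a factor in $I_s$ is itself in $I_s$. It is thus enough to consider products of consecutive blocks.\qed
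\end{proof}

\begin{lemma}\label{lem:tails}
Given an assignment and an oracle for $\Rec(\tau)$, one can compute nonempty words $u,v$ with idempotent values $f=\varphi(u)$ and $e=\varphi(v)$ such that $\tau\sim\lo u\,m\,v^\omega$ for some word $m$. The language $I_s$ is right-recurrent iff $e\le s$, and left-recurrent iff $f\le s$. If $\tau$ is nested, then $e\le f$ or $f\le e$.
\end{lemma}
\begin{proof}
By M4, the right half of $\tau$ is equivalent to $Pv_0^\omega$ for some $v_0$ with idempotent value $e_0\ne1$. Then $I_s$ is right-recurrent iff $e_0\le s$. The oracle therefore lets us find an idempotent $e\J e_0$ and a word $v$ of value $e$. By M3 there are words $S,S'$ with $\varphi(SS')=e_0$ and $\varphi(S'S)=e$. Hence
\[
v_0^\omega\sim(SS')^\omega=S(S'S)^\omega\sim Sv^\omega\enspace.
\]
The left half is treated in the same way. For the last claim, apply the definition of a nested template to $I_f$ or to $I_e$.\qed
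\end{proof}

Note that the word $m$ is not computed. Reversing both the template and the rules exchanges left and right, and we use this symmetry freely.

\section{Two-Way Automata versus \nca}
A \emph{two-way automaton} is a finite nonempty set $Q$ together with a partial map $\delta$ from $Q\times T$ to $Q\times\{-1,0,1\}$. On $\theta\in T^\z$ it induces a partial map $\pi$ on the set $Q\times\z$ of \emph{points}: $\pi(p,i)=(p',i+d)$ if $\delta(p,\theta_i)=(p',d)$. The \emph{run} from a point $c$ is $c,\pi c,\pi^2c,\dots$ The automaton \emph{loops} on $\theta$ if $\pi$ has a cycle. It is \emph{mortal} on $\theta$ if the run from every point is finite.

The \emph{linear assignment} of the automaton has alphabet $\ft^Q$ and radius $1$. Viewing configurations as maps $x:Q\times\z\to\ft$, it is given by
\[
H_\theta(x)(c)=
\begin{cases}
x(c)+x(\pi c)&\text{if $\pi c$ is defined}\\
x(c)&\text{otherwise.}
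\end{cases}
\]
The rule at cell $i$ depends only on $\theta_i$, as required.

\begin{lemma}\label{lem:linear}
For the linear assignment, $H_\theta$ is surjective iff the automaton does not loop on $\theta$. It is injective iff the automaton is mortal on $\theta$, and in that case it is bijective.
\end{lemma}
\begin{proof}
The values of $H_\theta(x)$ along a cycle always sum to $0$, so a cycle prevents surjectivity. If there is no cycle, any finite set of points can be ordered so that $\pi c$ comes before $c$ whenever both belong to it. Prescribed outputs on this set are then obtained by choosing the values $x(c)$ in that order. Surjectivity follows by compactness.

We have $H_\theta(x)=0$ iff $x$ is constant along runs and vanishes where $\pi$ is undefined. If all runs are finite, this forces $x=0$. Otherwise, the indicator function of the points with an infinite run is a nonzero element of the kernel. Finally, a mortal automaton does not loop.\qed
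\end{proof}

\begin{lemma}\label{lem:sweep}
Given languages $K,L$ with $K\cap\widehat L=\emptyset$, one can construct a two-way automaton $W(K,L)$ such that, for every $\theta$,
\begin{enumerate}
\item $W(K,L)$ loops on $\theta$ iff $K$ occurs in $\theta$;
\item if $K$ does not occur in $\theta$, then $W(K,L)$ is mortal on $\theta$ iff $L$ is bi-recurrent.
\end{enumerate}
One can also construct an automaton which is mortal iff $L$ is right-recurrent, and one which is mortal iff $L$ is left-recurrent.
\end{lemma}
\begin{proof}
Let $\psi$ be a morphism onto a finite monoid recognizing $\widehat K$ and $\widehat L$. The states are the pairs $(s,\rightarrow)$ and $(s,\leftarrow)$, where $s$ is in this monoid. In state $(s,\rightarrow)$ at cell $i$, the automaton computes $s'=s\,\psi(\theta_i)$ and acts as follows.
\begin{itemize}
\item If $s'\in\psi(\widehat L)$, it halts.
\item Otherwise, if $s'\in\psi(\widehat K)$, it \emph{turns}: it enters $(1,\leftarrow)$ without moving.
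\item Otherwise it enters $(s',\rightarrow)$ and moves to cell $i+1$.
\end{itemize}
The states $(s,\leftarrow)$ behave symmetrically, with $s'=\psi(\theta_i)\,s$.

If $[i,j]$ is a minimal occurrence of $K$, the run from $((1,\rightarrow),i)$ turns at $j$ and then at $i$, so it is a cycle. Conversely, between two consecutive turns the automaton reads a word of $\widehat K$. So if $K$ does not occur, each run turns at most once and there is no cycle.

In that case an infinite run ends with an infinite sweep in one direction. Since $\psi(\widehat L)$ is an ideal, a sweep that crosses an occurrence of $L$ halts, whatever its initial state. If, on the other hand, $L$ does not occur inside $[n,\infty)$, then the run from $((1,\rightarrow),n)$ is infinite, and similarly on the left. This proves item 2. For the last claim, take $K=\emptyset$ and keep only the states of one direction.\qed
\end{proof}

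\begin{theorem}\label{th:sofic}
A set $X\subseteq T^\z$ has the form $\{\theta:H_\theta\text{ is surjective}\}$ for some assignment iff it is a sofic shift. The rules can be chosen pairwise distinct, $\ft$-linear and of radius $1$.
\end{theorem}
\begin{proof}
Such a set is sofic because the words that are not onto form a regular language~\cite{dfp13}. Conversely, if $X$ is defined by forbidding $K$, take the linear assignment of $W(K,\emptyset)$ and apply Lemmata~\ref{lem:linear} and~\ref{lem:sweep}. To make the rules distinct, add a state $\bot$ with no transition and, for each $t\in T$, a state $p_t$ whose only transition is $\delta(p_t,t)=(\bot,0)$. This creates no cycle.\qed
\end{proof}

\begin{proposition}\label{prop:lower}
$\Occ(\tau)$ is Turing reducible to $\Surj(\tau)$. Both $\Rec(\tau)$ and $\Loc(\tau)$ are Turing reducible to $\Inj(\tau)$ and to $\Bij(\tau)$. The reductions use only linear assignments of two-way automata.
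\end{proposition}
\begin{proof}
For $\Occ(\tau)$ and $\Rec(\tau)$, combine the two lemmata. For an instance $(K,L)$ of $\Loc(\tau)$, first use $\Rec(\tau)$ to check that $L$ is bi-recurrent. If it is, then $K\setminus\widehat L$ occurs iff $W(K\setminus\widehat L,L)$ is not mortal on $\tau$.\qed
\end{proof}

\section{When Injectivity Implies Surjectivity}
In this section, $\alpha$ and $\beta$ denote left-infinite and right-infinite words over $T$. We begin with a count of half-infinite paths.

\begin{lemma}\label{lem:count}
Suppose that $H_\theta$ is bijective.
\begin{enumerate}
\item There is an integer $\lambda\ge1$ such that, for every factorization $\theta=\alpha\beta$ and every $y$, there are exactly $\lambda$ $(\alpha,y)$-paths. Their last vertices are pairwise distinct.
\item If $\theta=\alpha m\beta$ and $m'$ is any finite word, then $H_{\alpha m'\beta}$ is injective iff it is surjective.
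\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell(\alpha,y)$ and $\rho(\beta,y')$ be the numbers of $(\alpha,y)$-paths and of $(\beta,y')$-paths. For any word $m$ with $|m|\ge2r$, counting the paths that join a last vertex on the left to a first vertex on the right gives
\begin{equation}\label{eq:average}
\frac1{|A|^{|m|}}\sum_{z\in A^{|m|}}\bigl|H_{\alpha m\beta}^{-1}(yzy')\bigr|=\frac{\ell(\alpha,y)\,\rho(\beta,y')}{q}\enspace.
\end{equation}
If $\alpha m\beta=\theta$, the left side is $1$, so $\ell(\alpha,y)\rho(\beta,y')=q$ for all $y,y'$. Any two choices of $(\alpha,y)$ can be paired with a common $(\beta,y')$ lying far enough to the right. Hence $\ell(\alpha,y)$ is a constant $\lambda$. Two $(\alpha,y)$-paths with the same last vertex could be prolonged identically, which would contradict injectivity. This proves item~1.

For item 2, move letters from $\beta$ into both $m$ and $m'$ so that $|m|,|m'|\ge2r$. By~\eqref{eq:average}, for all $y,y'$, the number of pre-images of $yzy'$ under $H_{\alpha m'\beta}$ has average $1$ over $z$. These numbers are therefore all at most $1$ iff they are all at least $1$.\qed
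\end{proof}

\begin{lemma}\label{lem:cycle}
Let $u,v$ be nonempty words with idempotent values $f,e$ such that $e\le f$ or $f\le e$. Let $\theta=\lo u\,m\,v^\omega$. If $H_\theta$ is injective, then it is surjective.
\end{lemma}
\begin{proof}
By symmetry, assume that $e=\varphi(a)f\varphi(b)$ for some words $a,b$. Fix $k\ge q^2$, and let $z=u^kmv^ka$ and $\theta'=\lo z\,z^\omega$. We show that $H_{\theta'}$ is injective.

Suppose that two different paths over $\theta'$ have the same output. Each copy of $u^k$ has $k+1$ block boundaries, so the pair of vertices occupied by the paths is the same at two of them. Mark one of these two boundaries. Do the same in each copy of $v^k$. Repeating the loop found in this way, the pair of paths can be prolonged with equal outputs over $\lo u$ to the left of a mark in $u^k$, and over $v^\omega$ to the right of a mark in $v^k$.

From a mark in $u^k$ to the next mark, the paths lie over a word $u^imv^j$. If they differed there, prolonging them would contradict the injectivity of $H_\theta$. So they coincide on all these stretches, and in particular at all marks. They must then differ between a mark in $v^k$ and the next mark. Thus some word $v^iau^j$ has a diamond, and so has $v^{i+1}au^{j+1}b$. The value of the latter word is $e\varphi(a)f\varphi(b)=e$. Hence $v$ has a diamond, which again contradicts the injectivity of $H_\theta$.

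So $H_{\theta'}$ is injective, and it permutes the finite set of configurations of period $|z|$. Therefore $z$ is onto. Every factor of $\theta$ is a factor of $z$ for $k$ large, so $H_\theta$ is surjective.\qed
\end{proof}

\begin{lemma}\label{lem:splitexample}
If $\tau$ is split, there is an $\ft$-linear assignment of radius $1$ for which $H_\tau$ is injective and not surjective.
\end{lemma}
\begin{proof}
Let $K_-$ be left-recurrent but not right-recurrent, and let $K_+$ be right-recurrent but not left-recurrent. We may take both to be ideals. The language $K_-$ has a last minimal occurrence $[i_0,j_0]$. The right ends of the occurrences of $K_+$ are bounded below. After replacing $K_+$ by $T^*(K_+T^*)^n$ with $n$ large, we may assume that they all exceed $j_0$.

The ideal $K=K_-\cup K_+$ is bi-recurrent, and $[i_0,j_0]$ is one of its minimal occurrences. List these in increasing order as $[i_k,j_k]$, $k\in\z$. Then $\tau_{[i_k,j_k]}\in K_-$ iff $k\le0$.

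Using a monoid that recognizes $K$ and $K_-$, we build a two-way automaton with two distinguished states $p_1,p_2$.
\begin{itemize}
\item From $p_1$, it sweeps right until the word read is in $K$. It then sweeps left from that cell until the word read in this second sweep is in $K$, and halts.
\item From $p_2$, it does the same. If the word read in the second sweep is in $K_-$, however, it then moves one cell to the right and behaves as from $p_1$.
\end{itemize}
Every run consists of at most four sweeps, and each sweep ends because $K$ is a bi-recurrent ideal. So the automaton is mortal on $\tau$. Let $g_1(i)$ and $g_2(i)$ be the cells where the runs from $(p_1,i)$ and $(p_2,i)$ halt. For $i\in(i_{k-1},i_k]$, the first sweep stops at $j_k$ and the second at $i_k$. Hence
\[
g_1(i)=i_k,\qquad
g_2(i)=\begin{cases}i_{k+1}&\text{if }k\le0\\ i_k&\text{if }k>0.\end{cases}
\]

Take the alphabet $\ft^{Q\cup\{*\}}$ and write $\xi_i=x(*,i)$. For a point $c=(p,i)$, let $H_\tau(x)(c)$ be $x(c)+x(\pi c)$ if $\pi c$ is defined, and $x(c)+\xi_i$ otherwise. Let also
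\[
H_\tau(x)(*,i)=\xi_i+x(p_1,i)+x(p_2,i)\enspace.
\]
Suppose that $H_\tau(x)$ vanishes on $Q\times\z$. Then $x(c)$ is the value of $\xi$ at the cell where the run from $c$ halts. Therefore
\[
H_\tau(x)(*,i)=\xi_i+\xi_{g_1(i)}+\xi_{g_2(i)}\quad\text{and}\quad H_\tau(x)(*,i_k)=\xi_{g_2(i_k)}\enspace.
\]
Since $g_2(i_0)=g_2(i_1)$, the outputs at $(*,i_0)$ and $(*,i_1)$ are equal, so $H_\tau$ is not surjective. Now let $H_\tau(x)=0$. As $g_2$ maps $\{i_k:k\in\z\}$ onto itself, all $\xi_{i_k}$ vanish. It follows that $\xi=0$, and then that $x=0$. So $H_\tau$ is injective.\qed
\end{proof}

\begin{theorem}\label{th:surjunctive}
The implication ``$H_\tau$ injective $\Rightarrow$ $H_\tau$ surjective'' holds for all assignments iff $\tau$ is nested.
\end{theorem}
\begin{proof}
If $\tau$ is nested, apply Lemmata~\ref{lem:sim}, \ref{lem:tails} and~\ref{lem:cycle}. If it is split, apply Lemma~\ref{lem:splitexample}.\qed
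\end{proof}

\section{Decidability}
We now prove the converse of Proposition~\ref{prop:lower}. The two kinds of templates need different algorithms. For a nested template the word $m$ of Lemma~\ref{lem:tails} may be impossible to compute, and we decide injectivity without it.

\begin{lemma}\label{lem:nested}
If $\tau$ is nested, then $\Inj(\tau)$ is decidable with oracles for $\Rec(\tau)$ and $\Loc(\tau)$.
\end{lemma}
\begin{proof}
Compute $u,v,f,e$ as in Lemma~\ref{lem:tails}. By symmetry, assume $e\le f$, so that $I_f$ is bi-recurrent. Write $\theta(m)=\lo u\,m\,v^\omega$. Call $m$ \emph{good} if $H_{\theta(m)}$ is injective. By Lemma~\ref{lem:cycle}, this map is then bijective. Being good depends only on $\varphi(m)$, and it is decidable by Theorem~\ref{th:old}. If no word is good, $H_\tau$ is not injective and we are done.

Otherwise, let $G$ be the set of factors of good words. Membership in $G$ depends only on the value of a word, and we can compute the set of these values. The complement of $G$ is a union of languages $I_s$. We proceed in three steps.
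\begin{enumerate}
\item \emph{$H_\tau$ is injective iff all factors of $\tau$ are in $G$.}

By Lemma~\ref{lem:sim}, we may replace $\tau$ by some $\theta(m)$. If $m$ is good, then so is $u^kmv^k$ for every $k$, and all factors are in $G$. Conversely, the words of $G$ are onto. So if all factors are in $G$, then $H_{\theta(m)}$ is surjective. Since a good word exists, $H_{\theta(m)}$ is injective by item 2 of Lemma~\ref{lem:count}.

\item \emph{If $z\in I_f$ and $w_1z,\,zw_2\in G$, then $w_1zw_2\in G$.}

The constant $\lambda$ of Lemma~\ref{lem:count} is the same for all $\theta(m)$ with $m$ good, because it counts paths over $\lo u$. There is $k\ge1$ such that, for every $y$, the $(u^k,y)$-paths have at most $\lambda$ last vertices. Indeed, otherwise the same $\lambda+1$ vertices would be such last vertices for infinitely many $k$. By compactness, there would then be $\lambda+1$ paths over $\lo u$ with a common output.

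We have $\varphi(z)=\varphi(au^kb)$ for some words $a,b$. Absorbing $a$ into $w_1$ and $b$ into $w_2$, we may assume that $z=u^k$. Choose good words $a_1w_1u^kb_1$ and $a_2u^kw_2b_2$, and put
\[
\alpha_1=\lo u\,a_1w_1u^k,\qquad \alpha_2=\lo u\,a_2u^k,\qquad \beta=w_2b_2v^\omega\enspace.
\]
For $i=1,2$, let $y_i$ be any output for $\alpha_i$ whose part over the final $u^k$ is a given word $y$. By Lemma~\ref{lem:count}, there are exactly $\lambda$ $(\alpha_i,y_i)$-paths, with distinct last vertices. By the choice of $k$, these are all the last vertices of $(u^k,y)$-paths. So they are the same for $i=1$ and $i=2$.

Consequently, for every $y'$, the configuration $y_1y'$ has as many pre-images under $H_{\alpha_1\beta}$ as $y_2y'$ has under $H_{\alpha_2\beta}$, namely one. Thus $a_1w_1u^kw_2b_2$ is good.

\item \emph{One query to $\Loc(\tau)$ is enough.}

If $\tau$ has a factor outside $G$, take a shortest one. By step 2, it cannot be written as $w_1zw_2$ with $z\in I_f$ and $w_1,w_2$ nonempty. So it has no factor in the bi-recurrent language $TI_fT$. By step 1, $H_\tau$ is injective iff $\Loc(\tau)$ answers no on $K=T^+\setminus G$ and $L=TI_fT$.\qed
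\end{enumerate}
\end{proof}

For a split template, the same oracles give much more information.

\begin{lemma}\label{lem:split}
Let $\tau$ be split. Given an assignment and oracles for $\Rec(\tau)$ and $\Loc(\tau)$, one can compute words $u',m',v'$ with $\tau\sim\lo u'\,m'\,v'^{\,\omega}$.
\end{lemma}
\begin{proof}
The algorithm uses the following finite data, which depend only on $\tau$:
\begin{itemize}
\item a word that occurs exactly once (Proposition~\ref{prop:recurrent}), and its position;
\item an integer $N_0$, a left-recurrent language $K_-$ that does not occur inside $[N_0,\infty)$, and a right-recurrent language $K_+$ that does not occur inside $(-\infty,-N_0]$.
\end{itemize}
The query $(\{w\},T^{|w|+1})$ to $\Loc(\tau)$ tells whether $w$ is a factor of $\tau$. By extending the uniquely occurring word letter by letter, we can therefore compute $\tau$.

By symmetry, it suffices to treat the right half. Compute $e$ as in Lemma~\ref{lem:tails}, and let
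\[
B=\{w\in T^+: e\not\le\varphi(w)\}\enspace.
\]
This is a finite union of languages $I_s$ that are not right-recurrent, so it is not right-recurrent. We proceed in three steps.
\begin{enumerate}
\item \emph{A minimal occurrence of $B$ contains no occurrence of $TI_eT$.}

Let $w=w_1zw_2$ with $z\in I_e$ and $w_1z,\,zw_2\notin B$. Then $\varphi(z)\le e\le\varphi(w_1z)\le\varphi(z)$. By M1, $\varphi(z)\in M\varphi(w_1z)$. Hence $e\le\varphi(zw_2)\le\varphi(w)$, and $w\notin B$.

\item \emph{One can compute $N$ such that $B$ does not occur inside $[N,\infty)$.}

Let $Y=K_+T^*\,TI_eT$, which is right-recurrent. For $n=1,2,\dots$, query $\Loc(\tau)$ on
\[
K_n=(K_+T^*)^nB,\qquad L_n=K_-\cup(YT^*)^{n+2}\enspace.
\]
Each $L_n$ is bi-recurrent. For large $n$, the language $K_n$ does not occur at all: the occurrences of $K_+$ end after $-N_0$, while the left ends of the occurrences of $B$ are bounded above. So some query gets the answer no. For that $n$, find $N$ such that $[N_0,N)$ contains $n$ disjoint occurrences of $K_+$.

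Suppose that $B$ has a minimal occurrence $[i,j]$ with $i\ge N$. Let $i'$ be the greatest integer with $\tau_{[i',i)}\in(K_+T^*)^n$. Then $i'\ge N_0$, so the word $\tau_{[i',j]}\in K_n$ has no factor in $K_-$. Assume that $[i',j]$ contains $n+2$ disjoint occurrences of $Y$. By step 1, they all start before $i$. So all but the first and the last lie inside $(i',i)$. This gives $n$ disjoint occurrences of $K_+$ there, contrary to the choice of $i'$. Hence $\tau_{[i',j]}\in K_n\setminus\widehat{L_n}$, which contradicts the answer to the query.

\item \emph{One can compute $v'$ with $\tau_{[N,\infty)}\sim v'^{\,\omega}$.}

Since $I_e$ is right-recurrent, we can find $j>N$ such that $s=\varphi(\tau_{[N,j)})$ satisfies $s\le e$. By step 2, $s\J e$. By M2, we can choose a word $v'$ whose value is an idempotent $g$ with $gM=sM$.

To see that $v'$ is suitable, factorize $\tau_{[N,\infty)}=PV_1V_2\cdots$ as in M4, with $|P|\ge j-N$. Put $p=\varphi(P)$ and $e_0=\varphi(V_1)$. Then $e_0\J e$ by Lemma~\ref{lem:tails}. Also $p\in sM$, $pe_0=p$, and $e\le p$ by step 2. So $p$, $s$ and $e_0$ are $\mathcal J$-equivalent, and M1 gives $pM=gM$ and $Mp=Me_0$.

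Write $g=px$ and $e_0=yp$, and note that $gp=p$. Let $P'$ be a word of value $e_0x$. Then
\[
\varphi(PP')=pe_0x=g,\qquad \varphi(P'P)=ypxp=ygp=e_0\enspace.
\]
Therefore $\tau_{[N,\infty)}\sim P(P'P)^\omega=(PP')^\omega\sim v'^{\,\omega}$.
\end{enumerate}
After treating the left half in the same way, we take for $m'$ the remaining central factor of $\tau$.\qed
\end{proof}

\begin{theorem}\label{th:main}
Let $\tau\in T^\z$ be any template.
\begin{enumerate}
\item $\Surj(\tau)$ is Turing equivalent to $\Occ(\tau)$.
\item $\Inj(\tau)$ and $\Bij(\tau)$ are Turing equivalent to the join of $\Rec(\tau)$ and $\Loc(\tau)$.
\end{enumerate}
In particular, $\Surj(\tau)$ is decidable iff $\Occ(\tau)$ is, and $\Inj(\tau)$ is decidable iff both $\Rec(\tau)$ and $\Loc(\tau)$ are. The degrees are unchanged if the input is restricted to $\ft$-linear rules of radius $1$.
\end{theorem}
\begin{proof}
The lower bounds, for $\ft$-linear rules of radius $1$, are Proposition~\ref{prop:lower}. The map $H_\tau$ is surjective iff the regular language of words that are not onto does not occur in $\tau$. This proves item~1.

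If $\tau$ is nested, then $\Inj(\tau)=\Bij(\tau)$ by Theorem~\ref{th:surjunctive}, and Lemma~\ref{lem:nested} applies. If $\tau$ is split, Lemmata~\ref{lem:split} and~\ref{lem:sim} reduce both problems to Theorem~\ref{th:old}.\qed
\end{proof}

For a recurrent template, Proposition~\ref{prop:recurrent} reduces $\Occ(\tau)$ and $\Loc(\tau)$ to $\Rec(\tau)$. So $\Inj(\tau)$ is then equivalent to $\Rec(\tau)$ alone. If every factor of $\tau$ is bi-recurrent, as in a uniformly recurrent template, then $\Surj(\tau)$ and $\Inj(\tau)$ are equivalent.

In general the two problems are independent, even for computable templates. In the next two examples, $\alpha$ is a computable left-infinite word over $\{a,b\}$ that contains every word over $\{a,b\}$.

\begin{example}[Decidable surjectivity, undecidable injectivity]
Let $T=\{a,b\}$ and $\tau=\alpha\,ba^{n_1}ba^{n_2}\cdots$. Here $(n_k)$ is a computable sequence in which $n$ appears infinitely often iff the $n$-th computably enumerable set is infinite. A language occurs in $\tau$ iff it is nonempty, so $\Surj(\tau)$ is decidable. The right-recurrence of $\{ba^nb\}$ is undecidable, and hence so is $\Inj(\tau)$.
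\end{example}

\begin{example}[Decidable injectivity, undecidable surjectivity]
Let $T=\{a,b,c\}$ and $\tau=\alpha\,c\,ba^{n_1!}ba^{n_2!}\cdots$. Here $(n_k)$ is a computable enumeration, without repetition, of an undecidable set $S$ of positive integers. The language $cT^*ba^{n!}b$ occurs iff $n\in S$, so $\Surj(\tau)$ is undecidable.

A language $K$ is left-recurrent iff it contains a word over $\{a,b\}$. If $\widehat K$ is recognized by a monoid of size $d$, then all but finitely many blocks $a^{n_k!}$ have the same image in it as $a^{d!}$. So $K$ is right-recurrent iff $\widehat K$ meets $(ba^{d!})^+$. Thus $\Rec(\tau)$ is decidable.

Now let $L$ be bi-recurrent. If $K\setminus\widehat L$ contains a word over $\{a,b\}$, then it occurs. Otherwise each of its occurrences covers the letter $c$. Find one occurrence of $L$ on each side of $c$. Every occurrence of $K\setminus\widehat L$ lies inside the finite interval that they span, which we can inspect. So $\Loc(\tau)$ is decidable, and hence so is $\Inj(\tau)$.
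\end{example}

\subsection{The cost of the periodic case}
We return to the setting of Theorem~\ref{th:old}. The input consists of the words $u,m,v$ and the tables of the rules, so $q$ is at most the size of the input. We use Savitch's theorem and the closure of NL under complement~\cite{papa}. We also use that it is NL-complete to decide whether a directed graph has a cycle, and PSPACE-complete to decide whether a list of deterministic finite automata accept a common word~\cite{kozen}.

\begin{lemma}\label{lem:hard}
Surjectivity is PSPACE-hard for d\nca of radius $1$ that differ in one cell from a surjective CA.
\end{lemma}
\begin{proof}
Consider $d\ge2$ deterministic automata over an alphabet $\Sigma$, indexed by $j\in\z_d$. We may assume that the $j$-th one has state set $\z_n$, initial state $0$, transition function $\delta_j$ and set of final states $F_j$. Add a letter $\#$ with $\delta_j(p,\#)=0$, and let
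\[
A=(\Sigma\cup\{\#\})\times\z_d\times\z_n\times\z_2\enspace.
\]
For $x=(\sigma',j,p,b)$ and $y=(\sigma,t,g,h)$ in $A$, define
\[
x\cdot y=(\sigma,\ j+t,\ \delta_j(p,\sigma)+g,\ b'+h),\qquad
b'=\begin{cases}
[j=0]&\text{if }(t,g)\ne(0,0)\\
0&\text{if }(t,g)=(0,0),\ \sigma=\#\\
b&\text{otherwise,}
\end{cases}
\]
where $[j=0]$ is $1$ if $j=0$ and $0$ if not. Extend this action to words $w\in A^*$. Let $C=\{(\sigma,j,p,0)\in A:p\in F_j\}$.

For fixed $x$, the map $y\mapsto x\cdot y$ is a permutation of $A$. For $i\ne0$, let $H(x)_i$ be the unique $y$ with $x_{i-1}\cdot y=x_i$. This default rule is permutive, so it defines a surjective CA. Fix $a_0\in A$, and let $H(x)_0=x_0$ if $x_{-1}\notin C$ and $H(x)_0=a_0$ otherwise. The tables have polynomial size.

\emph{$H$ is not surjective iff $A\cdot w\subseteq C$ for some $w$.} If $A\cdot w\subseteq C$, an output that has $w$ just before cell $0$ and a letter other than $a_0$ at cell $0$ has no pre-image. Suppose that there is no such $w$. Given $y$ and $k$, choose $x_{-k-1}$ with $x_{-k-1}\cdot y_{[-k,-1]}\notin C$. Put $x_0=y_0$, and $x_i=x_{i-1}\cdot y_i$ for the other $i\in[-k,k]$. Then $H(x)_{[-k,k]}=y_{[-k,k]}$, so $H$ is surjective by compactness.

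\emph{Such a word $w$ exists iff the automata accept a common word.} If they all accept $\sigma_1\cdots\sigma_l$, take $w=(\#,0,0,0)(\sigma_1,0,0,0)\cdots(\sigma_l,0,0,0)$.

Conversely, let $A\cdot w\subseteq C$. For each prefix $w'$ of $w$, every $j\in\z_d$ appears in $A\cdot w'$. Call such a set \emph{mixed} if both values of the last coordinate appear in it. The set $A$ is mixed and $A\cdot w$ is not. A letter with $(t,g)\ne(0,0)$ always produces a mixed set, and a letter $(\sigma,0,0,h)$ with $\sigma\ne\#$ keeps a mixed set mixed. So $w$ ends with
\[
(\#,0,0,h_0)(\sigma_1,0,0,h_1)\cdots(\sigma_l,0,0,h_l),\qquad\sigma_1,\dots,\sigma_l\in\Sigma\enspace.
\]
For every $j$, the set $A\cdot w$ then contains an element with middle coordinates $j$ and $\delta_j(0,\sigma_1\cdots\sigma_l)$. Hence all the automata accept $\sigma_1\cdots\sigma_l$.\qed
\end{proof}

\begin{theorem}\label{th:cost}
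For p\nca, and already for d\nca of radius $1$, surjectivity is PSPACE-complete and injectivity is NL-complete.
\end{theorem}
\begin{proof}
The p\nca is not surjective iff some word $u^imv^j$ is not onto. Guess this word and an output letter by letter. Store only the current position in $u$, $m$ or $v$ and the set of last vertices of the corresponding paths, and accept if this set becomes empty. This takes polynomial space. Hardness is Lemma~\ref{lem:hard}.

For injectivity, use the product graph of~\cite{dfp12}, extended by a position. A node consists of two De Bruijn vertices and a position in $u$, $m$ or $v$, where $u$ and $v$ may be repeated. An edge is a pair of De Bruijn edges with the same output under the rule at that position. The p\nca is not injective iff some walk leads from a cycle in the $u$-part to a cycle in the $v$-part and visits a pair of distinct vertices. The graph has polynomial size, so this can be tested in NL.

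For hardness, take a directed graph with vertex set $V$. Consider the CA over $V\times\ft$ that replaces $(s_i,b_i)$ by $(s_i,b_i+b_{i+1})$ if $s_i\to s_{i+1}$ is an edge, and leaves it unchanged otherwise. If the graph has a cycle, let $s$ follow it. Then the two constant choices of $b$ have the same image. Conversely, two distinct configurations with the same image have the same $s$ and differ in some $b_i$, which forces $s_is_{i+1}\cdots$ to be an infinite walk. So the CA is injective iff the graph is acyclic.\qed
\end{proof}

\section{Conclusions}
We have determined the Turing degrees of surjectivity, injectivity and bijectivity along every one-dimensional template. The proofs show that arbitrary rules are no harder than the linear rules that simulate a two-way automaton. Surjectivity is equivalent to the looping problem for such automata on the template, and injectivity to their mortality problem. We have also characterized the templates along which injectivity implies surjectivity, and the sets of surjective distributions.

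Some questions remain. As in~\cite{dfp12}, the alphabet is part of the input, and our lower bounds let it grow. For a fixed alphabet, such as $\{0,1\}$, the conditions of Theorem~\ref{th:main} are still sufficient, but we have not shown them to be necessary. We also have no analogue of Theorem~\ref{th:sofic} for injectivity. By Lemma~\ref{lem:linear}, the set of words on which a two-way automaton is mortal is always a set of injective distributions. Which other $\zeta$-rational languages arise in this way?

\begin{thebibliography}{99}
\bibitem{dfp12} A.~Dennunzio, E.~Formenti, J.~Provillard. Non-uniform cellular automata: classes, dynamics, and decidability. \emph{Inform. and Comput.} 215:32--46, 2012. arXiv:1107.5228.
\bibitem{dfp13} A.~Dennunzio, E.~Formenti, J.~Provillard. Local rule distributions, language complexity and non-uniform cellular automata. \emph{Theoret. Comput. Sci.} 504:38--51, 2013. Preliminary version: arXiv:1108.1419.
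\bibitem{hedlund} G.~A.~Hedlund. Endomorphisms and automorphisms of the shift dynamical system. \emph{Math. Systems Theory} 3:320--375, 1969.
\bibitem{kari} J.~Kari. Reversibility and surjectivity problems of cellular automata. \emph{J. Comput. System Sci.} 48:149--182, 1994.
\bibitem{kozen} D.~Kozen. Lower bounds for natural proof systems. In \emph{Proc. 18th FOCS}, 254--266, 1977.
\bibitem{klm} D.~Kuske, J.~Liu, A.~Moskvina. Infinite and bi-infinite words with decidable monadic theories. \emph{Log. Methods Comput. Sci.} 14(3), 2018.
\bibitem{papa} C.~H.~Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.
\bibitem{paturi} K.~Paturi. Reversibility, balance and expansivity of non-uniform cellular automata. In \emph{UCNC 2025}, LNCS 16364, 17--32, 2026. arXiv:2507.06896.
\bibitem{pk} K.~Paturi, J.~Kari. On the surjunctivity and the Garden of Eden theorem for non-uniform cellular automata. \emph{Natural Computing} 25, 2026. arXiv:2507.06987.
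\bibitem{pp} D.~Perrin, J.-\'E.~Pin. \emph{Infinite Words}. Elsevier, 2004.
\bibitem{phung22} X.~K.~Phung. Some pointwise and decidable properties of non-uniform cellular automata. arXiv:2210.00676, 2022.
\bibitem{phung25} X.~K.~Phung. On Gottschalk's surjunctivity conjecture for non-uniform cellular automata. arXiv:2503.23435, 2025.
\bibitem{salo} V.~Salo. Realization problems for nonuniform cellular automata. \emph{Theoret. Comput. Sci.} 559:91--107, 2014.
\bibitem{semenov} A.~L.~Semenov. Decidability of monadic theories. In \emph{MFCS 1984}, LNCS 176, 162--175, 1984.
\bibitem{sutner} K.~Sutner. De Bruijn graphs and linear cellular automata. \emph{Complex Systems} 5:19--30, 1991.
\end{thebibliography}
\end{document}
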